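\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\hat{\mathcal L}_N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sk}{\mathsf k}
\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal rates in the hydrodynamic limit of the zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

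\begin{document}

\begin{abstract}
We estimate the Wasserstein distance between the law of a symmetric attractive zero-range process on the discrete torus of side $N$, in the parabolic scaling, and the local Gibbs measure built on the solution of the limit equation. Uniformly in time, the error is $O(N^{-d/2})$ in dimensions $d\le3$, $O(N^{-2}\log N)$ for $d=4$, and $O(N^{-2})$ for $d\ge5$. For every nonlinear jump rate these bounds are optimal, except possibly for the logarithm when $d=4$. The proof follows the consistency-stability scheme of Menegaki and Mouhot. It controls the consistency error through the linear parabolic equation solved by the law of a second class particle.
\end{abstract}

\maketitle
\tableofcontents

\section{The general method}

In a hydrodynamic limit, the law of a lattice gas stays close to a product measure whose density solves a partial differential equation. We study the size of the error. We first isolate assumptions that give a rate, and then treat the zero-range process (ZRP), for which we find the exact order of the error in every dimension other than four.

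The qualitative theory is in \cite{GPV,Yau,KL}. For the ZRP with nonlinear jump rate, Menegaki and Mouhot \cite{MM} announced the rate $N^{-1/8}$ for $d=1$, on average in time. The best rates we know for this model are those of Marahrens, Menegaki and Mouhot \cite{MMM}: $N^{-1/6+\eps}$ for $d=1$ and $(\log N)^{-1/8+\eps}$ for $d=2$, without time average. Sharper estimates exist for other models. The one-dimensional Ginzburg-Landau process is treated in \cite{CY,DMOW}. For a weakly asymmetric exclusion process, Jara and Menezes \cite{JM} bound the relative entropy by $O(1)$, $O(\log N)$ and $O(N^{d-2})$ for $d=1$, $d=2$ and $d\ge3$. In the distance used here this corresponds to $N^{-1/2}$, $N^{-1}\sqrt{\log N}$ and $N^{-1}$. Landim and Sethuraman \cite{LS} recently obtained the entropy bound $o(N^{d/2})$ for gradient exclusion processes with $d\le3$.

\subsection{Set up and notation}

Configurations are elements $\eta$ of $\N^{\T^d_N}$. We write $\delta_x$ for a single particle at $x$, and $D_x\Phi(\eta):=\Phi(\eta+\delta_x)-\Phi(\eta)$. The Lipschitz seminorm for the normalised $\ell^1$ distance, and its dual, are
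\[
[\Phi]_{\Lip}=N^d\sup_{x,\eta}|D_x\Phi(\eta)|,\qquad
\|\mu-\mu'\|_{\Lip^*}=\sup_{[\Phi]_{\Lip}\le1}|\mu(\Phi)-\mu'(\Phi)|.
\]
We consider a Markov process $\eta(\tau)$ that conserves the number of particles, with generator $\cL$ and semigroup $P_\tau$. The letters $r,\tau$ denote microscopic times and $s,t$ macroscopic times. Given an initial law $\mu_0^N$ with finite first moment, we set $\mu^N_t:=\mu^N_0P_{N^2t}$.

Let $p$ be a symmetric probability on $\Z^d\setminus\{0\}$ whose support is finite and generates $\Z^d$. We take $N$ larger than twice its range. For a function $h$ on $\T^d_N$,
\[
\Delta h_x:=\sum_zp(z)(h_{x+z}-h_x),\qquad |\nabla h|_x^2:=\frac12\sum_zp(z)(h_{x+z}-h_x)^2,
\]
and $S_Rh$ is the moving average of $h$ over cubes of side $R$. For random fields, $\langle h,h'\rangle:=\E\,N^{-d}\sum_xh_xh'_x$, and $\|\cdot\|_q$ is the $L^q$ norm for this joint average over $x$ and the randomness. Thus $\|\nabla h\|_2^2=-\langle h,\Delta h\rangle$. The symbol of $-\Delta$ is comparable to $|\xi|^2$ on $[-\pi,\pi]^d$, so $\|h_{\cdot+z}-h\|_2\le C|z|\,\|\nabla h\|_2$. The constants $C,c>0$ depend only on the model, on the initial profile and on their subscripts.

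\subsection{Abstract assumptions}

Let $f_t\ge0$ be a macroscopic profile on $\T^d$, with limit $f_\infty$ as $t\to\infty$.

\smallskip\noindent\textbf{(H0) Local equilibrium structure.} There are laws $\pi_\rho$ on $\N$ with mean $\rho$, whose moments are locally bounded in $\rho$. The local Gibbs measure is $\vartheta^N_f:=\bigotimes_x\pi_{f(x/N)}$. We abbreviate $\vartheta_t:=\vartheta^N_{f_t}$.

\smallskip\noindent\textbf{(H1) Microscopic stability.} There is a bounded function $A:\N\to[0,\infty)$ with the following two properties. Set $A_x(\tau):=A(\eta_x(\tau))$. Given the path $\eta(\cdot)$, let $X$ be the walk that jumps from $x$ to $x+z$ at rate $p(z)A_x(\tau)$. First,
\begin{equation}\label{rep}
D_xP_\tau\Phi(\eta)=\E_{\eta,x}\big[D_{X_\tau}\Phi(\eta(\tau))\big].
\end{equation}
Second, if $\eta(0)$ has law $\vartheta_s$ for some $s\ge0$, then
\begin{equation}\label{trap}
\PP\Big(\int_r^{r+\tau}A_x<1\Big)\le Ce^{-c\sqrt\tau}\qquad\text{for all $x$, $r\ge0$ and $\tau\le N^2$}.
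\end{equation}
Note that \eqref{rep} gives the contraction $[P_\tau\Phi]_{\Lip}\le[\Phi]_{\Lip}$.

\smallskip\noindent\textbf{(H2) Macroscopic stability.} The limit $f_\infty$ is constant, and
\[
\|f_t-f_\infty\|_{C^{2,1/2}}+\|\partial_tf_t\|_{C^{0,1/2}}+t^{3/4}\|f_t-f_\infty\|_{C^4}\le Ce^{-ct}.
\]

\noindent\textbf{(H3) Consistency.} There are functions $m_\rho$ on $\N$, with $|m_\rho(k)|\le C(1+k)$ and $\pi_\rho(m_\rho)=1$ for $\rho$ in the range of $f$, such that the field
\[
w^s_x:=\partial_sf_s(x/N)\,\big(m_{f_s(x/N)}(\eta_x)-1\big)
\]
satisfies, whenever $[\Psi]_{\Lip}\le1$,
\[
\Big|\partial_s\vartheta_s(\Psi)-N^2\vartheta_s(\cL\Psi)-\sum_x\vartheta_s(w^s_xD_x\Psi)\Big|\le CN^{-2}\|f_s-f_\infty\|_{C^4}.
\]

\subsection{The abstract strategy}

\begin{theorem}\label{thm:abs}
Assume \textbf{(H0)--(H3)}. For every $\eps>0$,
\[
\sup_{t\ge0}\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\le\|\mu^N_0-\vartheta^N_{f_0}\|_{\Lip^*}+
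\begin{cases}CN^{-d/2},&d\le3,\\ C_\eps N^{-2+\eps},&d\ge4.\end{cases}
\]
\end{theorem}

The reduction to a consistency error, by Duhamel's formula and the Lipschitz contraction, is that of \cite{MM}. The difference lies in how this error is estimated. We transport the independent centred variables $w^s_x$ by the walk $X$, and prove that their signs cancel at the diffusive rate.

Several ingredients are borrowed. The walk $X$ is the classical second class particle \cite{Saada}, viewed as a balanced walk in a dynamic environment as in \cite{DGR}. Formula \eqref{rep} is of Helffer--Sj\"ostrand type; compare \cite{BG}. The energy identity in Lemma~\ref{lem:decay} is the one behind the duality lemma of Pierre and Schmitt \cite{PS}, used on lattices in \cite{BMM}, and it is related to the $H^{-1}$ method of \cite{CY}. Section~\ref{sec:high} uses Nash's argument \cite{Nash} and proves a form of the Boltzmann--Gibbs principle \cite{BR}. Decay estimates for the ZRP in equilibrium go back to \cite{JLQY}.

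\section{Concrete application: the ZRP}

The generator is
\[
\cL\Phi(\eta)=\sum_{x,z}p(z)g(\eta_x)\big[\Phi(\eta-\delta_x+\delta_{x+z})-\Phi(\eta)\big],
\]
and we make the following assumption on the jump rate.

\smallskip\noindent\textbf{(HZRP)} $g(0)=0<g(1)$, and $0\le g(k+1)-g(k)\le g^*<\infty$ for all $k$.

\smallskip
Put $g(k)!=g(1)\cdots g(k)$ and $Z(\lambda)=\sum_k\lambda^k/g(k)!$. The series converges for $\lambda<g_\infty:=\sup g$, and $Z(\lambda)\to\infty$ as $\lambda\to g_\infty$. Hence $\lambda Z'/Z$ is an increasing bijection from $[0,g_\infty)$ to $[0,\infty)$; see \cite[Chapter 2]{KL}. Its inverse $\sigma$ is smooth on $[0,\infty)$, with $\sigma'>0$ and $\sigma'(0)=g(1)$. The one-site equilibria and the limit equation are
\begin{equation}\label{pde}
\pi_\rho(k)=\frac{\sigma(\rho)^k}{g(k)!\,Z(\sigma(\rho))},\qquad
\partial_tf=\sum_{i,j}a_{ij}\partial^2_{ij}\sigma(f),\qquad a_{ij}=\frac12\sum_zp(z)z_iz_j.
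\end{equation}

\begin{theorem}[Hydrodynamic limit for the ZRP]\label{thm:zrp}
Let $d\ge1$ and assume \textbf{(HZRP)}. Let $f_t$ solve \eqref{pde} with $0\le f_0\in C^3(\T^d)$. Then
\[
\sup_{t\ge0}\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\le\|\mu^N_0-\vartheta^N_{f_0}\|_{\Lip^*}+C
\begin{cases}N^{-d/2},&d\le3,\\ N^{-2}\log N,&d=4,\\ N^{-2},&d\ge5.\end{cases}
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:low}
Let $d\ge1$, assume \textbf{(HZRP)}, and suppose that $g$ is not linear. There are a smooth $f_0>0$ and $T,c>0$ such that, for $\mu_0^N=\vartheta^N_{f_0}$ and all large $N$,
\[
\frac1T\int_0^T\|\mu^N_t-\vartheta^N_{f_t}\|_{\Lip^*}\dd t\ge c\max\{N^{-d/2},N^{-2}\}.
\]
\end{theorem}

\begin{remark}
The results of \cite{MM,MMM} also require $f_0\ge\delta>0$ and a linear growth condition on $g$. Neither is needed here, so that $g(k)=\mathbf 1_{k\ge1}$ is allowed. On the other hand, those results are stated for centred kernels $p$, whereas we use that $p$ is symmetric with finite range. The Ginzburg-Landau model of \cite{MM} is not considered.
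\end{remark}

\begin{remark}
For $d=4$ a factor $\log N$ separates the two theorems. A Gaussian heuristic suggests that the true order is $N^{-2}\sqrt{\log N}$, but we do not prove this.
\end{remark}

\section{The abstract strategy}\label{sec:abs}

In this section we prove Theorem~\ref{thm:abs}.

\subsection{Reduction to a linear equation}

Let $[\Phi]_{\Lip}\le1$ and $t_0\le t$. Differentiating $s\mapsto\vartheta_s(P_{N^2(t-s)}\Phi)$ and using \textbf{(H3)} gives
\begin{multline}\label{duh}
\vartheta_t(\Phi)-\vartheta_{t_0}(P_{N^2(t-t_0)}\Phi)
=\int_{t_0}^t\sum_x\vartheta_s\big(w^s_xD_xP_{N^2(t-s)}\Phi\big)\dd s\\
+O\Big(N^{-2}\int_{t_0}^t\|f_s-f_\infty\|_{C^4}\dd s\Big).
\end{multline}
Let $\cQ_{r,r'}$ and $\cP_{r,r'}$ be the random propagators, from time $r$ to time $r'$, of
\[
\partial_\tau u=\Delta(Au)\qquad\text{and}\qquad\partial_\tau h=A\Delta h
\]
respectively. The entry $\cQ_{r,r'}(z,x)$ is the probability, given $\eta(\cdot)$, that $X$ goes from $x$ to $z$. So $\cQ$ contracts $\ell^1$. By the maximum principle $\cP$ contracts $\ell^\infty$, and $\cQ\Delta=\Delta\cP$.

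Start the process from $\vartheta_s$, evaluate $w^s$ at $\eta(0)$, and put $u^s(\tau):=\cQ_{0,\tau}w^s$. By \eqref{rep},
\begin{equation}\label{dual}
\sum_x\vartheta_s(w^s_xD_xP_\tau\Phi)=N^d\big\langle u^s(\tau),D\Phi(\eta(\tau))\big\rangle,
\end{equation}
which is at most $\|u^s(\tau)\|_1$ in absolute value. Suppose that $\|u^s(\tau)\|_1\le e^{-cs}\omega(\tau)$ for all $s$ and all $\tau\le N^2$. Since $\|u^s(\tau)\|_1$ is nonincreasing in $\tau$, we get from \eqref{duh} and \textbf{(H2)}
\begin{equation}\label{red}
\|\vartheta_{t_0}P_{N^2(t-t_0)}-\vartheta_t\|_{\Lip^*}\le C\Big(N^{-2}\int_0^{N^2}\omega+\omega(N^2)+N^{-2}\Big).
\end{equation}
The initial error is propagated by the Lipschitz contraction. It therefore remains to find $\omega$.

\subsection{Decay for a degenerate coefficient}

Call a random coefficient $0\le A_x(\tau)\le C$ \emph{admissible} if the times $\varrho_x(r):=\inf\{\tau:\int_r^{r+\tau}A_x\ge1\}$ satisfy $\PP(\varrho_x(r)>\tau)\le Ce^{-c\sqrt\tau}$ for all $x,r,\tau$. By \eqref{trap}, the coefficient in \textbf{(H1)} becomes admissible if we set it equal to $1$ after time $N^2$. This does not change the propagators on $[0,N^2]$.

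\begin{lemma}\label{lem:decay}
Let $A$ be admissible, $r\ge0$, and let $h_0$ be any random field. Set $h(\tau)=\cP_{r,r+\tau}h_0$ and $u=\Delta h$. Then, for $1\le q<2$ and $\tau>0$:
\begin{itemize}
\item[(a)] $\|\nabla h(\tau)\|_2\le\|\nabla h_0\|_2$ and $\int_0^\infty\|u\|_q^2\le C_q\|\nabla h_0\|_2^2$;
\item[(b)] $\|u(\tau)\|_1\le C\tau^{-1/2}\|\nabla h_0\|_2$;
\item[(c)] $\tau^{1/2}\|\nabla h(\tau)\|_2+\tau\|u(\tau)\|_1\le C\|h_0\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $r=0$. We have $\frac{\rm d}{{\rm d}\tau}\|\nabla h\|_2^2=-2\langle u,Au\rangle$. Put $J_x:=A_x|u_x|+\sum_zp(z)A_{x+z}|u_{x+z}|$. Then $|\partial_\tau u_x|\le J_x$ and $\int_0^\infty\|J\|_2^2\le C\|\nabla h_0\|_2^2$.

For $\tau'$ in $I:=[\tau,\tau+\varrho_x(\tau)]$ we have $|u_x(\tau)|\le|u_x(\tau')|+\int_IJ_x$. Integrating against the probability measure $A_x(\tau')\dd\tau'$ on $I$ gives $|u_x(\tau)|\le2\int_IJ_x$. By the inequalities of Minkowski and H\"older,
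\[
\|u(\tau)\|_q\le C\int_0^\infty e^{-c_q\sqrt{\tau'}}\,\|J(\tau+\tau')\|_2\dd\tau',
\]
and Young's inequality gives (a). Since $\|u\|_1$ is nonincreasing, (b) follows from (a).

For (c), let $\|h_0\|_\infty=1$. The maximum principle and (b), applied from time $\tau$, give
\[
\|\nabla h(2\tau)\|_2^2\le\|u(2\tau)\|_1\le C\tau^{-1/2}\|\nabla h(\tau)\|_2.
\]
So $y(\tau):=\tau\|\nabla h(\tau)\|_2^2$ satisfies $y(2\tau)\le C\sqrt{y(\tau)}$. As $y\le2$ on $[0,1]$, the function $y$ is bounded. The same display then bounds $\tau\|u(\tau)\|_1$.
\end{proof}

\subsection{Independent initial data}

No independence between $w$ and $A$ is assumed in the next statement.

\begin{proposition}\label{prop:crude}
Let $A$ be admissible. Let the $w_x$ be independent and centred, with $\E|w_x|^n\le C_n$ for all $n$, and let $\bar w$ be their spatial mean. For $1\le\tau\le N^2$ and $\eps>0$,
\[
\|\cQ_{0,\tau}w\|_1\le C\tau^{-d/4}\quad(d\le3),\qquad\|\cQ_{0,\tau}w\|_1\le C_\eps\tau^{-1+\eps}\quad(d\ge4).
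\]
For $d\ge4$ we also have $\cQ_{0,\tau}(w-\bar w)=\Delta h(\tau)$ with $\|\nabla h(\tau)\|_2\le C_\eps\tau^{-1/2+\eps}$.
\end{proposition}

\begin{proof}
Let $v_r:=e^{r\Delta}w$. By the Marcinkiewicz--Zygmund inequality, the $L^n$ norm of $\sum_y\xi_yw_y$ is at most $C_n(\sum_y\xi_y^2)^{1/2}$. With Plancherel's identity this gives
\[
\|v_r\|_n\le C_n(1+r)^{-d/4}\quad(r\le N^2),\qquad\|\nabla v_r\|_4\le C(1+r)^{-d/4-1/2}\quad(r\ge0).
\]
For $r\le\tau$ put $M:=\tau^\eps(1+r)^{-d/4-\eps}$. Write $v_r=v'+v''$, where $v'$ is the truncation of $v_r$ to $[-M,M]$. Markov's inequality with $n\ge2/\eps$ shows that $|v_r|>M$ on a set of measure at most $C_\eps((1+r)/\tau)^2$. An increment of $v''$ is bounded by that of $v_r$, and vanishes unless $|v_r|>M$ at one endpoint. By H\"older's inequality,
\[
\|\nabla v''\|_2\le C_\eps(1+r)^{-d/4-1/2}\big((1+r)/\tau\big)^{1/2}\le C_\eps\tau^{-1/2}M.
\]
We apply Lemma~\ref{lem:decay}(c) to $v'$, and parts (a) and (b) to $v''$:
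\begin{equation}\label{scale}
\tau^{1/2}\|\nabla\cP_{0,\tau}v_r\|_2+\tau\|\cQ_{0,\tau}\Delta v_r\|_1\le C_\eps\tau^\eps(1+r)^{-d/4-\eps}.
\end{equation}
Since $w=v_\tau-\int_0^\tau\Delta v_r\dd r$, we obtain
\[
\|\cQ_{0,\tau}w\|_1\le C\tau^{-d/4}+C_\eps\tau^{-1+\eps}\int_0^\tau(1+r)^{-d/4-\eps}\dd r.
\]
This proves the first claim; for $d\le3$ take $\eps=1/8$.

For the second claim take $h(\tau)=-\int_0^\infty\cP_{0,\tau}(v_r-\bar w)\dd r$. Use \eqref{scale} for $r\le\tau$, and $\|\nabla\cP_{0,\tau}v_r\|_2\le\|\nabla v_r\|_2$ for $r>\tau$.
\end{proof}

By \textbf{(H0)}, \textbf{(H2)} and \textbf{(H3)}, the proposition applies to $e^{cs}w^s$. So \eqref{red} holds with $\omega(\tau)=C(1+\tau)^{-d/4}$ for $d\le3$, and with $\omega(\tau)=C_\eps(1+\tau)^{-1+\eps/2}$ for $d\ge4$. This proves Theorem~\ref{thm:abs}.

\section{Proof for the ZRP}\label{sec:zrp}

We check the abstract assumptions, which proves Theorem~\ref{thm:zrp} for $d\le3$.

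Let $\rho^*:=1+\max f_0$ and $\nu_\rho:=\pi_\rho^{\otimes\T^d_N}$. The laws $\pi_\rho$ increase stochastically with $\rho$ and have an exponential moment, so \textbf{(H0)} holds. The variance of $\pi_\rho$ is $\chi(\rho)=\sigma(\rho)/\sigma'(\rho)$. Under a product measure with marginal $\pi_\rho$ at $x$,
\begin{equation}\label{mecke}
\E[g(\eta_x)\Psi(\eta)]=\sigma(\rho)\,\E[\Psi(\eta+\delta_x)].
\end{equation}
The measure $\nu_\rho$ is reversible, and its Dirichlet form is
\begin{equation}\label{dir}
\cE(\Psi)=\frac{\sigma(\rho)}2\sum_{x,z}p(z)\,\nu_\rho\big[(D_{x+z}\Psi-D_x\Psi)^2\big]=\sigma(\rho)N^d\|\nabla D\Psi\|_2^2.
\end{equation}

\subsection{Microscopic stability -- (H1)}

Take $A(k):=g(k+1)-g(k)$. In the configuration $\eta(\tau)+\delta_{X_\tau}$, particles leave $x$ at rate $g(\eta_x)+\mathbf 1_{X=x}A(\eta_x)=g(\eta_x+\mathbf 1_{X=x})$. This process is therefore a ZRP, which proves \eqref{rep}.

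Let the initial law be any product of measures $\pi_{\rho_x}$ with $\rho_x\le\rho^*$. Since $g$ is nondecreasing, the basic coupling \cite[Chapter 2]{KL} gives $\eta(\tau)\le\zeta(\tau)$, where $\zeta$ is stationary with law $\nu:=\nu_{\rho^*}$. In particular all moments of $\eta_x(\tau)$ are uniformly bounded.

\begin{lemma}\label{lem:trap}
The bound \eqref{trap} holds uniformly over these initial laws.
\end{lemma}

\begin{proof}
We first show that, for $0\le H\le1$ and $1\le\ell<N$,
\begin{equation}\label{wp}
\nu(H^2)\le C\big(\nu(H^2\mathbf 1_{\zeta_0=0})+\ell\,\cE(H)+e^{-c\ell}\big).
\end{equation}
Write $\sigma=\sigma(\rho^*)$ and fix $\theta>0$ with $\lambda:=(1+\theta)^2\sigma<g_\infty$. Choose $\ell$ distinct sites $y\ne0$, each joined to $0$ by at most $\ell$ steps of $p$. For each of them, \eqref{dir} and the Cauchy--Schwarz inequality along the path give $\nu[(D_0H-D_yH)^2]\le C\ell\,\cE(H)$. Also
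\[
H(\zeta+\delta_0)^2\le(1+\theta)H(\zeta+\delta_y)^2+C(D_0H-D_yH)^2.
\]
Let $\alpha_k:=\nu(H^2\mathbf 1_{\zeta_0=k})$. Multiply the last inequality by $\sigma\mathbf 1_{\zeta_0=k}$, integrate, use \eqref{mecke} at $0$ and at $y$, and average over $y$. With $\bar g$ the average of the $\ell$ variables $g(\zeta_y)$, we get
\[
g(k+1)\alpha_{k+1}\le(1+\theta)\,\nu(\bar gH^2\mathbf 1_{\zeta_0=k})+\beta_k',\qquad\sum_k\beta'_k\le C\ell\,\cE(H).
\]
The $g(\zeta_y)$ are independent, with mean $\sigma$ and an exponential moment. Cram\'er's bound gives $\nu[(\bar g-(1+\theta)\sigma)_+]\le Ce^{-c\ell}$. Hence $g(k+1)\alpha_{k+1}\le\lambda(\alpha_k+\beta_k)$, with $\beta_k\ge0$ and $\sum_k\beta_k\le C(\ell\,\cE(H)+e^{-c\ell})$. Iterating, and using $g(j+1)\cdots g(k)\ge g(k-j)!$, we find $\sum_k\alpha_k\le Z(\lambda)(\alpha_0+\sum_k\beta_k)$. This is \eqref{wp}.

Now let $U:=g(1)\mathbf 1_{\zeta_0=0}$ and $H_\tau:=e^{\tau(\cL-U)}1\in[0,1]$. Since $A(\eta_x)\ge g(1)\mathbf 1_{\zeta_x=0}$, the Feynman--Kac formula bounds the probability in \eqref{trap} by $e\,\nu(H_\tau)$. By \eqref{wp},
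\[
\frac{\rm d}{{\rm d}\tau}\nu(H_\tau^2)=-2\cE(H_\tau)-2\nu(UH_\tau^2)\le-\frac c\ell\big(\nu(H_\tau^2)-Ce^{-c\ell}\big).
\]
Thus $\nu(H_\tau^2)\le e^{-c\tau/\ell}+Ce^{-c\ell}$, and we take $\ell=\lceil\sqrt\tau/2\rceil$.
\end{proof}

\subsection{Macroscopic stability -- (H2)}

By the maximum principle $0\le f_t\le\max f_0$, and on this range \eqref{pde} is uniformly parabolic with smooth nonlinearity. Classical theory \cite[Chapters IV and V]{LSU} gives a unique global solution. It is bounded in $C^{2,1/2}$, satisfies $\|f_t\|_{C^4}\le Ct^{-3/4}$ for $t\le1$, and has all derivatives bounded for $t\ge1$. The Poincar\'e inequality gives exponential convergence in $L^2$ to $f_\infty=\int f_0$. Interpolation and the equation then yield \textbf{(H2)}.

\subsection{Consistency estimate -- (H3)}

Define
\[
m_\rho(k):=\frac1{\chi(\rho)\pi_\rho(k)}\sum_{j>k}(j-\rho)\pi_\rho(j)=\sigma'(\rho)\sum_{i\ge1}\frac{(k+i-\rho)\,\sigma(\rho)^{i-1}}{g(k+1)\cdots g(k+i)}.
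\]
The second expression extends to $\rho=0$. Since $g(k+1)\cdots g(k+i)\ge g(i)!$, it gives $|m_\rho(k)|+|\partial_\rho m_\rho(k)|\le C(1+k)$ on $[0,\rho^*]$. For $\psi$ of at most linear growth, summation by parts shows that
\begin{equation}\label{stein}
\partial_\rho\pi_\rho(\psi)=\chi(\rho)^{-1}\pi_\rho\big((k-\rho)\psi\big)=\pi_\rho(m_\rho D\psi).
\end{equation}
The two outer terms also agree at $\rho=0$, by continuity. Taking $\psi(k)=k$ gives $\pi_\rho(m_\rho)=1$.

Let $\varphi_x:=\sigma(f_s(x/N))$. By \eqref{stein}, \eqref{mecke} and the symmetry of $p$,
\[
\partial_s\vartheta_s(\Psi)=\sum_x\partial_sf_s(x/N)\,\vartheta_s\big(m_{f_s(x/N)}(\eta_x)D_x\Psi\big),\qquad
\vartheta_s(\cL\Psi)=\sum_x\Delta\varphi_x\,\vartheta_s(D_x\Psi).
\]
As $p$ is symmetric, Taylor's formula gives $|N^2\Delta\varphi_x-\partial_sf_s(x/N)|\le CN^{-2}\|f_s-f_\infty\|_{C^4}$. This proves \textbf{(H3)}.

\section{Proof for the ZRP in dimension $d\ge4$}\label{sec:high}

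For $d\ge4$ the bound of Proposition~\ref{prop:crude} just fails to be integrable in $\tau$. We improve it by showing that $A$ can be replaced by $\sigma'(f)$ on large scales.

Fix $s\ge0$ and start the process from $\vartheta_s$. Let $\cF_r$ be its filtration, and put
\[
\rho_x:=f_s(x/N),\qquad b_x:=e^{cs}\partial_sf_s(x/N),\qquad w_x:=b_x\big(m_{\rho_x}(\eta_x(0))-1\big).
\]
By \textbf{(H2)}, $|b_x|\le C$ and $|b_x-b_y|\le C(|x-y|/N)^{1/2}$. We set
\begin{gather*}
u(r):=\cQ_{0,r}w,\qquad u^\circ(r):=\cQ_{0,r}(w-\bar w),\qquad\bar A_x(r):=\sigma'\big(f_{s+r/N^2}(x/N)\big),\\
F:=(A-\bar A)u,\qquad F^\circ:=(A-\bar A)u^\circ.
\end{gather*}
The \emph{equilibrium case} is the same construction with $\rho_x\equiv\rho\in[0,\rho^*]$, $b\equiv1$ and $\bar A\equiv\sigma'(\rho)$. All constants are uniform in $s$ and $\rho$.

\begin{proposition}\label{prop:fine}
Let $d\ge4$. There is $\delta\in(0,1)$ such that, for $1\le\tau\le N^2$,
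\[
\|u(\tau)\|_1\le C\big(\tau^{-d/4}+\tau^{-1-\delta}+\tau^{-1}(\tau/N^2)^\delta\big).
\]
\end{proposition}

The right-hand side is $O(N^{-2})$ at $\tau=N^2$. Its integral over $[1,N^2]$ is $O(\log N)$ for $d=4$ and $O(1)$ for $d\ge5$. By \eqref{red}, the proposition therefore completes the proof of Theorem~\ref{thm:zrp}.

\subsection{Locality}

Let $\gamma_\tau(x):=e^{-c|x|/\sqrt{1+\tau}}$, where $c$ may decrease from line to line.

\begin{lemma}\label{lem:loc}
Almost surely $\cQ_{r,r+\tau}(z,x)\le C\gamma_\tau(z-x)$. If $|\Theta|\le1$, then
\[
\big|D_y\,\E_{\eta,x}\Theta\big(X_\tau,\eta_{X_\tau}(\tau)\big)\big|\le C\gamma_\tau(x-y).
\]
\end{lemma}

\begin{proof}
In any environment, $X$ makes centred bounded jumps at rate at most $g^*$. For $|\theta|\le1$ and each coordinate $i$ of its lift to $\Z^d$, the process $\exp(\theta X^i_r-C\theta^2r)$ is therefore a supermartingale. Taking $\theta=\pm(1+\tau)^{-1/2}$, we see that $X$ travels a distance $R$ before time $\tau$ with probability at most $Ce^{-cR/\sqrt{1+\tau}}$. This gives the first claim.

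For the second, realise the process started from $\eta+\delta_y$ as $\eta(r)+\delta_{Y_r}$, where $Y$ is a second class particle. The two environments agree away from $Y_r$. The two walks started from $x$ can thus be coupled so that they coincide, and see the same occupation number, until $X$ meets $Y$. A meeting requires $X$ or $Y$ to travel a distance $|x-y|/2$.
\end{proof}

The following consequences also hold in the equilibrium case. For $r\le N^2$,
\begin{equation}\label{mom}
(\E u_x(r)^4)^{1/4}+(\E u^\circ_x(r)^4)^{1/4}\le C(1+r)^{d/2},\qquad\|u(r)-u^\circ(r)\|_1=\E|\bar w|\le CN^{-2}.
\end{equation}
For $2\le\tau\le N^2$ and $q<2$, Proposition~\ref{prop:crude} and Lemma~\ref{lem:decay}(a) give $\int_{\tau/2}^\tau\|u^\circ\|_q^2\le C_{q,\eps}\tau^{-1+\eps}$. We interpolate with the $L^4$ bound in \eqref{mom}, taking $q$ close to $2$. This gives, for every $\eps>0$,
\begin{equation}\label{L2}
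\int_{\tau/2}^\tau\|u^\circ(r)\|_2^2\dd r\le C_\eps\tau^{-1+\eps}.
\end{equation}

For fixed $r$, define
\[
\sk_\tau(\eta;x,z):=\E_{\eta,x}\big[\mathbf 1_{X_\tau=z}\big(A_z(\tau)-\bar A_z(r)\big)\big].
\]
Lemma~\ref{lem:loc} bounds $|D_y\sk_\tau|$ both by $C\gamma_\tau(x-z)$ and by $C\gamma_\tau(x-y)$. Hence
\begin{equation}\label{ker}
|\sk_\tau(\eta;x,z)|\le C\gamma_\tau(x-z),\qquad|D_y\sk_\tau(\eta;x,z)|\le C\gamma_\tau(x-z)\gamma_\tau(x-y).
\end{equation}
By the Markov property, for $r'\le r$,
\begin{equation}\label{cond}
\E[F_z(r)\mid\cF_{r'}]=\sum_xu_x(r')\,\sk_{r-r'}(\eta(r');x,z),
\end{equation}
and the same holds with $F^\circ$ and $u^\circ$.

\subsection{The equilibrium case}

Let $\sA_T(\eta,x):=\E_{\eta,x}[A_{X_T}(T)]$. In the equilibrium case of density $\rho$, let $V_\rho(T):=-\E F_z(T)$, which does not depend on $z$.

\begin{lemma}\label{lem:eq}
For $0\le T\le N$ and $0\le\rho\le\rho^*$,
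\[
\|\sA_T(\cdot,x)-\sigma'(\rho)\|_{L^2(\nu_\rho)}\le C(1+T)^{-1/8},\qquad0\le V_\rho(T)\le C(1+T)^{-10/9}.
\]
\end{lemma}

\begin{proof}
For $\rho=0$ both quantities vanish. Let $\rho>0$, drop it from the notation, and put
\[
W:=\sum_x\big[g(\eta_x)-\sigma-\sigma'(\eta_x-\rho)\big].
\]
By \eqref{rep}, $D_xP_TW=\sA_T(\cdot,x)-\sigma'$. By \eqref{mecke}, \eqref{stein} and $\sigma'\chi=\sigma$, we have $\nu_\rho(W\Psi)=-\sigma\sum_x\nu_\rho(w_xD_x\Psi)$. As in \eqref{dual}, it follows that
\[
V(T)=(\sigma N^d)^{-1}\nu_\rho(WP_TW).
\]
By the spectral theorem $V$ is nonnegative, nonincreasing and convex. Both bounds are clear for $T\le8$, so let $T\ge8$. Proposition~\ref{prop:crude} gives $V(T)\le C\|u(T)\|_1\le CT^{-1/2}$. By \eqref{dir} and convexity,
\[
\|\nabla\sA_T\|_2^2=-V'(2T)\le V(T)/T\le CT^{-3/2}.
\]

Under a product measure, the martingale decomposition gives
\[
|\operatorname{Cov}(G,G')|\le\sum_y\|G-\E_yG\|_{L^2}\|G'-\E_yG'\|_{L^2},
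\]
where $\E_y$ integrates out $\eta_y$. By Lemma~\ref{lem:loc}, the covariance of $\sA_T(\cdot,x)$ and $\sA_T(\cdot,x')$ is thus at most $C\min\{1,T^{d/2}\gamma_T(x-x')\}$ in absolute value. The sum of this bound over $x'$ is at most $C(\sqrt T\log T)^d$. With $R=\lceil T^{5/8}\rceil$ and $d\ge4$,
\[
\Var\sA_T\le CR^2\|\nabla\sA_T\|_2^2+2\Var(S_R\sA_T)\le CT^{-1/4}+C(\sqrt T\log T/R)^d\le CT^{-1/4}.
\]

It remains to locate the mean. The mass $M=\sum_x(\eta_x-\rho)$ is conserved, so $\nu_\rho(MP_TW)=\nu_\rho(MW)=N^d(\sigma-\sigma'\chi)=0$. By \eqref{stein} and translation invariance, this says that $\nu_\rho[m(\eta_x)(\sA_T(\cdot,x)-\sigma')]=0$. Since $m$ has mean $1$ and bounded $L^2$ norm, $|\nu_\rho(\sA_T)-\sigma'|\le C(\Var\sA_T)^{1/2}$. The first bound follows.

By \eqref{L2} there is $T'\in[T/4,T/2]$ with $\|u^\circ(T')\|_2\le C_\eps T^{-1+\eps}$. Then, using \eqref{mom},
\[
V(T)\le V(2T')=-\big\langle u(T'),\sA_{T'}(\eta(T'),\cdot)-\sigma'\big\rangle\le C_\eps T^{-9/8+\eps}+CN^{-2}.
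\]
This gives the second bound.
\end{proof}

\subsection{Short times}

\begin{lemma}\label{lem:short}
Let $K:=3d+1$ and $r\le N^2$. For every deterministic $\xi$,
\begin{equation}\label{var}
\Var\Big(\sum_z\xi_zF_z(r)\Big)\le C(1+r)^K\sum_z\xi_z^2.
\end{equation}
Moreover, for all $z$ and all $\rho,\rho'\in[0,\rho^*]$,
\begin{equation}\label{mean}
|\E F_z(r)+b_zV_{\rho_z}(r)|\le C(1+r)^KN^{-1/4},\qquad|V_\rho(r)-V_{\rho'}(r)|\le C(1+r)^K|\rho-\rho'|^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_y:=\sum_{x,z}|\xi_z|\gamma_r(x-z)\gamma_r(x-y)$. Young's inequality gives $\sum_y\Gamma_y^2\le C(1+r)^{2d}\sum_z\xi_z^2$. The martingale $M_{r'}:=\E[\sum_z\xi_zF_z(r)\mid\cF_{r'}]$ is given by \eqref{cond}. It has finite variation, so $\E(M_r-M_0)^2$ is the expected sum of its squared jumps.

Particles leave $y$ at rate $g(\eta_y)$, which is bounded in $L^2$. By \eqref{ker}, such a move changes $M$ by at most $C\sum_{x,z}|u_x||\xi_z|\gamma_r(x-z)\gamma_r(x-y)$. By \eqref{mom}, this has $L^4$ norm at most $C(1+r)^{d/2}\Gamma_y$. Hence $\E(M_r-M_0)^2\le C(1+r)^{d+1}\sum_y\Gamma_y^2$.

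Resampling $\eta_y(0)$ changes $M_0=\sum_{x,z}w_x\xi_z\sk_r(\eta(0);x,z)$ by at most $C\Gamma_y$ in $L^2$, again by \eqref{ker}. The Efron--Stein inequality gives $\Var M_0\le C\sum_y\Gamma_y^2$. This proves \eqref{var}.

Next, $\E F_z(r)=\sum_x\E[w_x\sk_r(\eta(0);x,z)]$. The quantity $-b_zV_{\rho_z}(r)$ is the same expression with $\eta(0)$ replaced by $\eta'\sim\nu_{\rho_z}$, with $w_x$ replaced by $w'_x=b_z(m_{\rho_z}(\eta'_x)-1)$, and with $\bar A_z(r)$ replaced by $\sigma'(\rho_z)$. Couple each $\eta_y(0)$ monotonically with $\eta'_y$. They differ with probability at most $|\rho_y-\rho_z|\le C|y-z|/N$, and they have bounded moments. Therefore
\[
\|\eta_y(0)-\eta'_y\|_{L^2}+\|w_y-w'_y\|_{L^1}\le C(|y-z|/N)^{1/4}.
\]
Also $|\bar A_z(r)-\sigma'(\rho_z)|\le Cr/N^2$. Summing these errors with the weights \eqref{ker} gives the first bound in \eqref{mean}. The second follows in the same way, by coupling $\nu_\rho$ with $\nu_{\rho'}$.
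\end{proof}

\subsection{The averaged equation}

The coefficient $\bar A$ is deterministic and satisfies $c\le\bar A\le C$, so it is admissible. Moreover $|\nabla\bar A|\le C/N$ and $|\partial_r\bar A|\le C/N^2$. Let $\bar\cP$ and $\bar\cQ$ be its propagators.

\begin{lemma}\label{lem:avg}
For $0\le r<r'\le N^2$, the operator $\bar\cP_{r,r'}$ is uniformly bounded on $\ell^1$ and on $\ell^2$, and
\[
N^{-d}\sum_{x,y}\big(\bar\cP_{r,r'}(x,y)^2+\bar\cQ_{r,r'}(x,y)^2\big)\le C(r'-r)^{-d/2},\qquad
\int_0^{r'}\|\nabla\bar\cP^*_{r,r'}\xi\|_2^2\dd r\le C\|\xi\|_2^2.
\]
\end{lemma}

\begin{proof}
If $h\ge0$ solves $\partial_rh=\bar A\Delta h$, then $\partial_r\sum h/\bar A\le CN^{-2}\sum h$. This gives the $\ell^1$ bound. The $\ell^2$ bound follows by interpolation with $\ell^\infty$.

If $h$ starts from a unit mass, then $Y:=\sum h^2/\bar A$ satisfies $Y'\le-2\sum|\nabla h|^2+CN^{-2}Y$. Nash's inequality on the torus reads
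\[
\Big(\sum h^2\Big)^{1+2/d}\le C\Big(\sum|\nabla h|^2+N^{-2}\sum h^2\Big)\Big(\sum|h|\Big)^{4/d}.
\]
It gives $Y'\le-cY^{1+2/d}+CN^{-2}Y$, and so $Y\le C(r'-r)^{-d/2}$. If $v\ge0$ solves $\partial_rv=\Delta(\bar Av)$, then $\bar Av$ solves the equation of $h$ with an added potential of size $O(N^{-2})$. Hence $\bar\cQ\le C\bar\cP$ entrywise.

Finally, $\xi(r):=\bar\cP^*_{r,r'}\xi$ solves $\partial_r\xi=-\Delta(\bar A\xi)$. Thus
\[
\partial_r\langle\xi,\bar A\xi\rangle=2\|\nabla(\bar A\xi)\|_2^2+O(N^{-2}\|\xi\|_2^2).
\]
Integrate in $r$, and use $\|\nabla\xi\|_2\le C\|\nabla(\bar A\xi)\|_2+CN^{-1}\|\xi\|_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fine}}

Since $\|u(\tau)\|_1\le C$, we may assume that $\tau$ is large. By \eqref{mom} it suffices to bound $\|u^\circ(\tau)\|_1$. Set
\[
\tau_1:=\tau^{1/(16(K+1))},\qquad T:=\tau_1^{1/(4K)}.
\]
By \eqref{L2} there is $\tau'\in[\tau/4,\tau/2]$ with $\|u^\circ(\tau')\|_2\le C_\eps\tau^{-1+\eps}$. Write $\bar\cP_r:=\bar\cP_{r,\tau'}$ and $\phi_r(z):=-b_zV_{\rho_z}(r)$. Since $\partial_ru^\circ=\Delta(\bar Au^\circ)+\Delta F^\circ$, Duhamel's formula gives
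\begin{equation}\label{dec}
u^\circ(\tau')=\bar\cQ_{0,\tau'}(w-\bar w)+\int_0^{\tau_1}\Delta\bar\cP_r\phi_r\dd r+\Delta(h_1+h_2),
\end{equation}
where
\[
h_1:=\int_0^{\tau_1}\bar\cP_r\big(F^\circ(r)-\phi_r\big)\dd r,\qquad h_2:=\int_{\tau_1}^{\tau'}\bar\cP_rF^\circ(r)\dd r.
\]

\emph{Step 1: the two main terms.} By independence and Lemma~\ref{lem:avg}, the first term of \eqref{dec} has $L^1$ norm at most $C\tau^{-d/4}$. For $r\le\tau_1$, Lemmas~\ref{lem:eq} and \ref{lem:short} give
\begin{align*}
|\phi_r(z)-\phi_r(z')|&\le C\min\big\{(1+r)^{-10/9},\,(1+r)^K(|z-z'|/N)^{1/4}\big\}\\
&\le C(1+r)^{-21/20}(|z-z'|/N)^\alpha
\end{align*}
for some $\alpha=\alpha(d)>0$. With $\ell=\lceil\sqrt\tau\rceil$, it follows that
\[
\|\phi_r-S_\ell\phi_r\|_\infty+\ell\|\nabla S_\ell\phi_r\|_\infty\le C(1+r)^{-21/20}(\ell/N)^\alpha.
\]
Apply parts (c) and (b) of Lemma~\ref{lem:decay}, with the coefficient $\bar A$, to these two pieces, and integrate in $r$. The second term of \eqref{dec} thus has $L^1$ norm at most $C\tau^{-1}(\tau/N^2)^{\alpha/2}$.

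\smallskip
\emph{Step 2: the term $h_1$.} Write $F^\circ-\phi_r=(F^\circ-F)+(\E F-\phi_r)+(F-\E F)$. The first two parts are bounded by \eqref{mom} and \eqref{mean}. For the third, apply \eqref{var} to each row of $\bar\cP_r$ and use Lemma~\ref{lem:avg}. Since $N\ge\sqrt\tau$,
\[
\|h_1\|_1\le C\tau_1\big(N^{-2}+\tau_1^KN^{-1/4}+\tau_1^{K/2}\tau^{-d/4}\big)\le C\tau^{-1/16}.
\]

\emph{Step 3: local equilibrium.} We claim that, for $r\le N^2$,
\begin{equation}\label{le}
\|\sA_T(\eta(r),\cdot)-\bar A(r)\|_2\le CT^{-1/8}.
\end{equation}
By Lemma~\ref{lem:loc}, the function $\Phi(\eta):=N^{-d}\sum_x(\sA_T(\eta,x)-\bar A_x(r))^2$ satisfies $[\Phi]_{\Lip}\le CT^{d/2}$. Let $t=s+r/N^2$. By \eqref{red} and Proposition~\ref{prop:crude}, the law of $\eta(r)$ is within $C/N$ of $\vartheta_t$.

Now couple $\vartheta_t$ monotonically, site by site, with $\nu_{f_t(x/N)}$. This changes the expectation of the $x$-th term of $\Phi$ by at most $C\sum_y\gamma_T(x-y)|x-y|/N$. Under $\nu_{f_t(x/N)}$ that expectation is at most $CT^{-1/4}$, by Lemma~\ref{lem:eq}. So $\E\Phi(\eta(r))\le CT^{-1/4}+CT^K/N\le CT^{-1/4}$, which is \eqref{le}.

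\smallskip
\emph{Step 4: the term $h_2$.} Summing \eqref{L2} over dyadic intervals gives
\begin{equation}\label{sum}
\int_{\tau_1/2}^\tau\|u^\circ\|_2^2\le C_\eps\tau_1^{-1+\eps},\qquad\int_{\tau_1/2}^\tau\|u^\circ\|_2\le C_\eps\tau^\eps.
\end{equation}
For $r\ge\tau_1$ we split $F^\circ(r)=G^{(1)}(r)+G^{(2)}(r)+G^{(3)}(r)$, where
\[
G^{(1)}(r):=F^\circ(r)-\E[F^\circ(r)\mid\cF_{r-T}],\qquad G^{(2)}_x(r):=u^\circ_x(r-T)\sum_z\sk_T(\eta(r-T);x,z).
\]

The fields $\bar\cP_rG^{(1)}(r)$ and $\bar\cP_{r'}G^{(1)}(r')$ are orthogonal when $|r-r'|\ge T$. Hence
\[
\Big\|\int_{\tau_1}^{\tau'}\bar\cP_rG^{(1)}\dd r\Big\|_2^2\le CT\int_{\tau_1}^{\tau'}\|u^\circ\|_2^2\le C_\eps T\tau_1^{-1+\eps}.
\]

Next, $\sum_z\sk_T(\eta;x,z)=\sA_T(\eta,x)-\bar A_x(r-T)+O(T/N)$. By \eqref{le}, $\|G^{(2)}(r)\|_1\le CT^{-1/8}\|u^\circ(r-T)\|_2$. By \eqref{sum},
\[
\Big\|\int_{\tau_1}^{\tau'}\bar\cP_rG^{(2)}\dd r\Big\|_1\le C_\eps\tau^\eps T^{-1/8}.
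\]

Finally, for any random field $\xi$, \eqref{cond} and \eqref{ker} give
\begin{align*}
|\langle\xi,G^{(3)}(r)\rangle|&=\Big|\E\,N^{-d}\sum_{x,z}u^\circ_x(r-T)\,\sk_T(\eta(r-T);x,z)(\xi_z-\xi_x)\Big|\\
&\le CT^K\|u^\circ(r-T)\|_2\|\nabla\xi\|_2.
\end{align*}
By duality, the last bound of Lemma~\ref{lem:avg} and \eqref{sum},
\[
\Big\|\int_{\tau_1}^{\tau'}\bar\cP_rG^{(3)}\dd r\Big\|_2\le C_\eps T^K\tau_1^{-1/2+\eps}=C_\eps\tau_1^{-1/4+\eps}.
\]
Together with Step 2, these three bounds give $\|h_1+h_2\|_1\le C_\eps\tau^\eps T^{-1/8}$.

\smallskip
\emph{Step 5: conclusion.} Let $R:=\lceil\sqrt\tau\,T^{-1/32}\rceil$ and $S:=S_R^2$. The operator $S$ contracts $\ell^1$, and $\|S\Delta\|_{\ell^1\to\ell^1}\le CR^{-2}$. By \eqref{dec} and the previous steps,
\[
\|Su^\circ(\tau')\|_1\le C\tau^{-d/4}+C\tau^{-1}(\tau/N^2)^{\alpha/2}+C_\eps\tau^{-1+\eps}T^{-1/16}.
\]
The symbol of $1-S$ is $O(R|\xi|)$. So $(1-S)u^\circ(\tau')=\Delta h_0$ with $\|\nabla h_0\|_2\le CR\|u^\circ(\tau')\|_2$, and Lemma~\ref{lem:decay}(b) gives
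\[
\|\cQ_{\tau',\tau}(1-S)u^\circ(\tau')\|_1\le C_\eps\tau^{-1+\eps}T^{-1/32}.
\]
Since $\cQ_{\tau',\tau}$ contracts $\ell^1$, the sum of the last two bounds controls $\|u^\circ(\tau)\|_1$. Now $T$ is a fixed positive power of $\tau$, and we choose $\eps$ so that $\tau^\eps=T^{1/64}$. This proves the proposition. \qed

\section{Proof of the lower bounds}

We prove Theorem~\ref{thm:low}. We have $\chi(0)=0$ and $\chi'(0)=1$. If $\chi$ were affine, then $\sigma/\sigma'=\rho$, so $\sigma$ would be linear, $Z$ exponential and $g$ linear. Hence $\chi''(\rho)\ne0$ for some $\rho>0$. Take $f_0(y)=\rho+\theta\cos(2\pi y_1)$, with $\theta>0$ so small that $f_0>0$ and $\int\chi(f_0)\ne\chi(\rho)$. Let $\mu_0^N=\vartheta_0$ and $\se(t):=\|\mu^N_t-\vartheta_t\|_{\Lip^*}$.

\subsection{The bound $N^{-d/2}$}

The mass $M=N^{-d}\sum_x\eta_x$ is $1$-Lipschitz, and its law under $\mu^N_t$ equals its law under $\vartheta_0$. Testing with $M$ and with $|M-\vartheta_0(M)|$ gives
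\[
2\se(t)\ge\big|\vartheta_0(|M-\vartheta_0(M)|)-\vartheta_t(|M-\vartheta_t(M)|)\big|.
\]
The central limit theorem, with uniform integrability from the bounded variances, yields
\[
\liminf_{N\to\infty}N^{d/2}\se(t)\ge\frac1{\sqrt{2\pi}}\,\Big|\Big(\int\chi(f_0)\Big)^{1/2}-\Big(\int\chi(f_t)\Big)^{1/2}\Big|.
\]
The right-hand side has a positive limit as $t\to\infty$, because $f_t\to\rho$. By Fatou's lemma, $\int_0^T\se\ge cN^{-d/2}$ for some fixed $T\ge2$ and all large $N$.

\subsection{The bound $N^{-2}$}

Suppose that $m_{\rho'}\equiv1$ for some $\rho'>0$. The definition of $m$ at $k=0$ gives $\chi(\rho')=\rho'$. Taking differences in $k$ then gives $g(j)=\sigma(\rho')j/\rho'$, which is excluded. Since $\partial_tf$ does not vanish identically at $t=0$, continuity provides $t_0\in(0,1)$ and $c_0>0$ such that $\|w^s\|_1\ge c_0$ for $s\le2t_0$ and $N$ large.

Fix $t\le t_0$ and $\tau\in(0,1)$, and put $t'=t+\tau N^{-2}$. View $w^t_x$ as a function of $\eta_x$, and choose $\Phi$, a sum of one-site functions, with $D_x\Phi(\eta)=N^{-d}\operatorname{sgn}w^t_x(\eta_x)$. Let $s\in[t,t']$ and $r\le\tau$. As $f$ is smooth, $|w^s_x(k)-w^t_x(k)|\le CN^{-2}(1+k)$.

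Start the process from $\vartheta_s$ and the walk from $x$. The probability that $X$ or $\eta_x$ jumps before time $r$ is at most $C\tau$. By \eqref{rep} and the Cauchy--Schwarz inequality,
\[
\sum_x\vartheta_s(w^s_xD_xP_r\Phi)\ge\|w^s\|_1-C\sqrt\tau-CN^{-2}.
\]
Fix $\tau$ with $C\sqrt\tau\le c_0/4$. Here $\|f_s\|_{C^4}$ is bounded, so \eqref{duh} gives, for large $N$,
\[
\tfrac12c_0\tau N^{-2}\le\vartheta_{t'}(\Phi)-\vartheta_t(P_\tau\Phi)\le\se(t')+\se(t).
\]
The last inequality uses $\mu^N_{t'}(\Phi)=\mu^N_t(P_\tau\Phi)$ and $[P_\tau\Phi]_{\Lip}\le1$. Integrating over $t\in[0,t_0]$ gives $\int_0^T\se\ge cN^{-2}$. This completes the proof of Theorem~\ref{thm:low}. \qed

\end{document}
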